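# Heavy hyperplanes and freeness: a proof by interpolation and a rank count

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the Abe–Kühne freeness criterion for multiarrangements with a heavy or locally heavy hyperplane. Using the Chinese remainder theorem, we attach three integers $r\le r''\le\mu$ to the multiarrangement. The multiarrangement is free if and only if $r=\mu$. Its restriction is free if and only if $r''=\mu$. The difference of second Betti numbers in the criterion equals $r''-r$. The proof works over any field and uses only textbook commutative algebra.

## 1. The theorem

Let $\mathbb K$ be a field and $S=\mathbb K[x_1,\dots,x_\ell]$. A multiarrangement $(\mathcal A,m)$ is a finite set of linear hyperplanes $H=\ker\alpha_H$ in $\mathbb K^\ell$, with positive integer multiplicities $m(H)$. Put $|m|=\sum_H m(H)$ and
$$D(\mathcal A,m)=\{\theta\in\operatorname{Der}S:\ \alpha_H^{m(H)}\text{ divides }\theta(\alpha_H)\text{ for all }H\in\mathcal A\}.$$
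Derivations are graded by the degree of their coefficients. The multiarrangement is *free* if this module is free, and its *exponents* are then the degrees of a homogeneous basis.

For a flat $Y$ of codimension two, let $(\mathcal A_Y,m_Y)$ consist of the hyperplanes containing $Y$. It is free, with exponents $(a_Y,b_Y,0,\dots,0)$ satisfying $a_Y+b_Y=|m_Y|$ [Z]. The *second Betti number* is
$$b_2(\mathcal A,m)=\sum_Y a_Yb_Y .$$
This is the definition in [AK2]. By [ATW1, Theorem 3.3], it agrees with the coefficient of the characteristic polynomial used in [AK1].

Fix $H_0\in\mathcal A$ and put $m_0=m(H_0)$. The *restriction* $(\mathcal A'',m'')$ is the multiarrangement in $H_0$ given by
$$\mathcal A''=\{H\cap H_0: H\in\mathcal A,\ H\ne H_0\},\qquad m''(X)=|m_X|-m_0 .$$
Thus $|m''|=|m|-m_0$. Set
$$\Delta=b_2(\mathcal A,m)-m_0(|m|-m_0)-b_2(\mathcal A'',m'').$$

The hyperplane $H_0$ is *heavy* if $2m_0\ge|m|$. It is *locally heavy* if $m_0\ge m''(X)$ for every $X\in\mathcal A''$ with $|\mathcal A_X|\ge3$. Heavy hyperplanes are locally heavy. For such hyperplanes, $(\mathcal A'',m'')$ is called the Euler–Ziegler restriction.

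**Theorem 1 (Abe–Kühne).** *Let $H_0$ be locally heavy. Then $\Delta\ge0$. Moreover, $(\mathcal A,m)$ is free if and only if $(\mathcal A'',m'')$ is free and $\Delta=0$. In that case $\exp(\mathcal A,m)=(m_0,d_2,\dots,d_\ell)$, where $\exp(\mathcal A'',m'')=(d_2,\dots,d_\ell)$.*

### Previous work

For simple arrangements ($m\equiv1$), the analogous criterion is due to Ziegler [Z], Yoshinaga [Y1, Y2] and Abe–Yoshinaga [AY2]. The main theorem of Abe and Kühne [AK1, Theorem 1.2] consists of Theorem 1 for heavy $H_0$, together with the "if" direction and the exponents for locally heavy $H_0$. Their sequel [AK2] obtains all of Theorem 1, using the theorem of [AK1] as an input. I know of no other proof.

The proof in [AK1] has five stages.

1. It constructs a substitute for the Euler derivation, called a good summand, by embedding $\mathcal A$ in a supersolvable arrangement and raising multiplicities.
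2. It changes $m_0$ using the addition–deletion theorem of [ATW2].
3. It settles rank three using the modules of logarithmic $p$-vector fields and the characteristic polynomial.
4. It passes from local freeness to freeness using the splitting criterion for reflexive sheaves [AY1].
5. It concludes by induction on the rank.

### What is new

The proof below uses none of these stages. It treats the inequality and both implications together, in all ranks, directly in the locally heavy case. The new ingredient is the module $N$ of Section 3. It has $D(\mathcal A,m)$ as the kernel of its defining map, and its restriction to $H_0$ is exactly the standard cokernel attached to $(\mathcal A'',m'')$.

The two preparatory lemmas adapt known ideas and are proved in full. Lemma 2 is a variant of Terao's Cohen–Macaulay test for freeness [T]. Lemma 3 is a Hilbert series form of the relation between $b_2$ and the second Chern class (compare [MS]). The cokernel $M$ and its localizations appear in [BT] and [DiP].

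Section 4 is not needed for Theorem 1. It shows that the same argument proves the Abe–Yoshinaga criterion, and that the "if" direction of Theorem 1 holds with no heaviness assumption.

## 2. Two lemmas

All modules are finitely generated and nonnegatively graded. Put $u=1-t$, and for an $S$-module $E$ let
$$h_E=(1-t)^\ell\sum_d(\dim_{\mathbb K}E_d)\,t^d\in\mathbb Z[t].$$
Congruences between polynomials in $t$ are always modulo $u^3$. We use the following standard properties of Hilbert series [BH, Chapter 4].

- The polynomial $h_E$ is additive in exact sequences.
- If $E$ is free with a basis in degrees $d_i$, then $h_E=\sum_i t^{d_i}$.
- If $E$ is supported in codimension at least three, then $h_E\equiv0$.

Suppose that $P\subset S$ is the subring generated by $\ell-2$ independent linear forms, and that
$$\mu=\dim_{\mathbb K}E/P_+E<\infty ,$$
where $P_+$ is the ideal of $P$ generated by these forms. By the graded Nakayama lemma, $E$ is minimally generated over $P$ by $\mu$ elements. Let $r=\operatorname{rank}_PE$. Then $r$ is the value at $t=1$ of $(1-t)^{\ell-2}$ times the Hilbert series, so
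$$h_E\equiv r\,u^2. \tag{1}$$

**Lemma 2.** *In this situation, suppose there is an exact sequence of graded $S$-modules*
$$0\to D\to G\xrightarrow{\ \psi\ }\bigoplus_i S/(Q_i)\to E\to0,$$
*with $G$ free and all $Q_i\neq0$. Then $r\le\mu$, and*
$$r=\mu\iff E\text{ is free over }P\iff D\text{ is free over }S .$$

*Proof.* The kernel of a surjection $P^\mu\to E$ is torsion-free of rank $\mu-r$. This gives the inequality and the first equivalence.

Since $\bigoplus_i S/(Q_i)$ has projective dimension at most one,
$$D\text{ is free}\iff\operatorname{pd}_S(\operatorname{im}\psi)\le1\iff\operatorname{pd}_SE\le2 .$$
This settles the case $E=0$. If $E\ne0$, then $E$ has the same depth over $S$ as over $P$, because it is finite over $P$. The Auslander–Buchsbaum formula over the two rings gives $\operatorname{pd}_SE=\operatorname{pd}_PE+2$, which finishes the proof. ∎

The definition of $D=D(\mathcal A,m)$ gives an exact sequence
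$$0\to D\to\operatorname{Der}S\xrightarrow{\ \varphi\ }\bigoplus_{H\in\mathcal A}S/(\alpha_H^{m(H)})\to M\to0, \tag{2}$$
where $\varphi(\theta)=(\theta(\alpha_H))_H$ and $M=\operatorname{coker}\varphi$.

**Lemma 3.** *For every multiarrangement, $M$ is supported in codimension at least two, and*
$$h_D\equiv \ell-1+t^{|m|}-b_2(\mathcal A,m)\,u^2 .$$

*Proof.* For each flat $Y$ of codimension two, let $M_Y$ be the cokernel in (2) for $(\mathcal A_Y,m_Y)$. Projection induces a map $\pi:M\to\bigoplus_YM_Y$.

Localize at a prime $\mathfrak p$ of height at most two. Only the summands of (2) with $\alpha_H\in\mathfrak p$ survive. If there is at most one such $H$, then $M_{\mathfrak p}$ and all $(M_Y)_{\mathfrak p}$ vanish, because $\theta\mapsto\theta(\alpha_H)$ maps onto $S$. Otherwise $\mathfrak p$ is the ideal of a flat $Y$ of codimension two, and $M_{\mathfrak p}=(M_Y)_{\mathfrak p}$. In that case $(M_{Y'})_{\mathfrak p}=0$ for $Y'\ne Y$, since $\mathcal A_Y$ and $\mathcal A_{Y'}$ share at most one hyperplane.

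This proves the first claim. It also shows that the kernel and cokernel of $\pi$ are supported in codimension at least three, so $h_M\equiv\sum_Yh_{M_Y}$.

Let
$$\sigma=\binom{|m|}2-\sum_H\binom{m(H)}2 .$$
This is the sum of $m(H)m(H')$ over unordered pairs of distinct hyperplanes. Define $\sigma_Y$ in the same way for $(\mathcal A_Y,m_Y)$. Each pair lies in exactly one $\mathcal A_Y$, so $\sigma=\sum_Y\sigma_Y$.

From (2) and $t^d\equiv1-du+\binom d2u^2$ we get
$$h_M=h_D-\ell+\sum_H(1-t^{m(H)})\equiv h_D-(\ell-1+t^{|m|})+\sigma u^2. \tag{3}$$
For $(\mathcal A_Y,m_Y)$, whose exponents are $(a_Y,b_Y,0,\dots,0)$, this reads
$$h_{M_Y}\equiv-(1-t^{a_Y})(1-t^{b_Y})+\sigma_Yu^2\equiv(\sigma_Y-a_Yb_Y)\,u^2 .$$
Summing over $Y$ gives $h_M\equiv(\sigma-b_2(\mathcal A,m))u^2$. Substituting this into (3) proves the lemma. ∎

## 3. Proof of Theorem 1

Extending the field changes neither freeness nor exponents. Adding an unused variable only adds an exponent $0$. So we may assume that $\mathbb K$ is infinite and $\ell\ge3$.

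Choose coordinates with $\alpha_{H_0}=x:=x_1$, and put $S''=\mathbb K[x_2,\dots,x_\ell]\cong S/xS$. Let $D''$, $\varphi''$ and $M''$ be the objects in (2) for $(\mathcal A'',m'')$. Write $h''$ for the analogue of $h$ over $S''$.

### Step 1. A module $N$ with $N/xN=M''$

For $X\in\mathcal A''$, choose a linear form $y_X\in S''$ defining $X$ in $H_0$. The sets $\mathcal B_X=\mathcal A_X\setminus\{H_0\}$ partition $\mathcal A\setminus\{H_0\}$. After scaling, the hyperplanes $H\in\mathcal B_X$ have equations
$$\alpha_H=y_X-c_Hx$$
with distinct $c_H\in\mathbb K$. Put $Q_X=\prod_{H\in\mathcal B_X}\alpha_H^{m(H)}$, which has degree $m''(X)$.

By the Chinese remainder theorem, there is a polynomial $p_X\in\mathbb K[s]$ of degree less than $m''(X)$ such that
$$p_X(s)\equiv c_H\pmod{(s-c_H)^{m(H)}}\qquad\text{for all }H\in\mathcal B_X .$$
If $|\mathcal B_X|=1$, then $p_X$ is constant. Otherwise $m''(X)\le m_0$ by local heaviness. In both cases $\deg p_X<m_0$. This is the only use of the hypothesis on $H_0$.

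Hence $g_X=x^{m_0}p_X(y_X/x)$ is a homogeneous polynomial of degree $m_0$ (possibly zero) that is divisible by $x$. Homogenizing the congruences gives
$$g_X\equiv c_Hx^{m_0}\pmod{\alpha_H^{m(H)}}\qquad\text{for all }H\in\mathcal B_X. \tag{4}$$

The derivations satisfying the condition at $H_0$ form a free module $G\cong S(-m_0)\oplus S^{\ell-1}$. Its elements are
$$\theta=f\,x^{m_0}\partial_1+\eta,\qquad f\in S,\quad\eta\in S\partial_2\oplus\dots\oplus S\partial_\ell .$$
For $H\in\mathcal B_X$, (4) gives
$$\theta(\alpha_H)=\eta(y_X)-c_Hx^{m_0}f\equiv\eta(y_X)-g_Xf\pmod{\alpha_H^{m(H)}} .$$
The last expression does not depend on $H$, and the moduli are pairwise coprime. So the conditions at all $H\in\mathcal B_X$ together say that $Q_X$ divides $\eta(y_X)-g_Xf$. We obtain a graded exact sequence
$$0\to D\to G\xrightarrow{\ \psi\ }\bigoplus_{X\in\mathcal A''}S/(Q_X)\to N\to0, \tag{5}$$
where $\psi(\theta)=(\eta(y_X)-g_Xf)_X$ and $N=\operatorname{coker}\psi$.

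Now set $x=0$. Then $Q_X$ becomes $y_X^{m''(X)}$ and $g_X$ becomes $0$, so $\psi$ becomes the map $(f,\eta)\mapsto\varphi''(\eta)$. Cokernels commute with reduction modulo $x$. Therefore
$$N/xN\cong M''. \tag{6}$$

### Step 2. Three integers

By Lemma 3, $M''$ has Krull dimension at most $\ell-3$. Since $\mathbb K$ is infinite, there are independent linear forms $z_1,\dots,z_{\ell-3}\in S''$ such that
$$\mu=\dim_{\mathbb K}M''/(z_1,\dots,z_{\ell-3})M''$$
is finite. Put $P''=\mathbb K[z_1,\dots,z_{\ell-3}]$ and $P=P''[x]$. By (6), we also have $\mu=\dim_{\mathbb K}N/P_+N$. Define
$$r=\operatorname{rank}_PN,\qquad r''=\operatorname{rank}_{P''}M'' .$$

By (6), setting $x=0$ in a presentation matrix of $N$ over $P$ gives a presentation matrix of $M''$ over $P''$. This cannot increase the rank of the matrix, so $r\le r''$. Applying Lemma 2 to (5), and to (2) for $(\mathcal A'',m'')$, we find
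$$r\le r''\le\mu,\qquad D\text{ is free}\iff r=\mu,\qquad D''\text{ is free}\iff r''=\mu. \tag{7}$$

The same two exact sequences give
$$h_N=h_D-t^{m_0}-(\ell-1)+\sum_X(1-t^{m''(X)}),$$
$$h''_{M''}=h''_{D''}-(\ell-1)+\sum_X(1-t^{m''(X)}).$$
Subtracting,
$$h''_{M''}-h_N=t^{m_0}+h''_{D''}-h_D. \tag{8}$$
By (1), the left side is congruent to $(r''-r)u^2$. By Lemma 3, the right side is congruent to
$$-(1-t^{m_0})(1-t^{|m|-m_0})+\big(b_2(\mathcal A,m)-b_2(\mathcal A'',m'')\big)u^2\equiv\Delta\,u^2 .$$
Hence
$$\Delta=r''-r. \tag{9}$$

### Step 3. Conclusion

By (7) and (9), $\Delta\ge0$. Also, $D$ is free exactly when both inequalities in $r\le r''\le\mu$ are equalities, that is, exactly when $\Delta=0$ and $D''$ is free.

In that case $N$ is free over $P$, so $x$ is a nonzerodivisor on $N$. Then (6) gives $h_N=h''_{M''}$, and (8) becomes
$$h_D=t^{m_0}+h''_{D''}.$$
This is the assertion about exponents. ∎

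## 4. Two by-products

**Simple arrangements.** Let $m\equiv1$ and let $H_0$ be arbitrary. Write the elements of $G$ as $\theta=f\theta_E+\eta$, where $\theta_E=\sum_i x_i\partial_i$ and $\eta(x)=0$. For $H\in\mathcal B_X$ we have $\theta(\alpha_H)=f\alpha_H+\eta(y_X)$. So (5) and (6) hold with $g_X=0$, and Steps 2 and 3 apply unchanged. This proves Ziegler's restriction theorem [Z] and the $b_2$-criteria of Yoshinaga [Y2] and Abe–Yoshinaga [AY2].

**Arbitrary hyperplanes.** The heaviness hypothesis in part (2) of [AK1, Theorem 1.2] can be dropped. I have not found this statement in the literature.

**Proposition 4.** *Let $H_0$ be any hyperplane of a multiarrangement $(\mathcal A,m)$. If $(\mathcal A'',m'')$ is free with exponents $(d_2,\dots,d_\ell)$ and $\Delta=0$, then $(\mathcal A,m)$ is free with exponents $(m_0,d_2,\dots,d_\ell)$.*

*Proof.* Keep the reductions and notation of Section 3. Fix $X\in\mathcal A''$ and put $k=m''(X)$. Regard $(\mathcal A_X,m_X)$ as a multiarrangement in the two variables $x$ and $y=y_X$. Let $D_X$ be its derivation module and $a\le b$ its exponents, so that $a+b=m_0+k$.

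The elements of $D_X$ that kill $x$ are the multiples of $Q_X\partial_y$, so $a\le k$. Every element of degree less than $m_0$ kills $x$, so $a<m_0$ forces $(a,b)=(k,m_0)$. Hence
$$\varepsilon_X:=ab-m_0k=(a-m_0)(b-m_0)$$
is nonnegative, and it vanishes when $m_0>k$.

Now write
$$\Delta=\Delta_0+\sum_X\varepsilon_X,\qquad \Delta_0=\sum_{Y\not\subset H_0}a_Yb_Y-b_2(\mathcal A'',m'').$$
The number $\Delta_0$ does not depend on $m_0$, so Theorem 1 for large $m_0$ gives $\Delta_0\ge0$. Thus $\Delta=0$ forces $\varepsilon_X=0$ for every $X$, which means that $D_X$ has exponents $m_0$ and $k$.

In degree $m_0$, the dimension of $D_X$ is then one more than that of $\mathbb K[x,y]\,Q_X\partial_y$. So $D_X$ contains a homogeneous element $x^{m_0}\partial_x+g_X\partial_y$. This $g_X$ satisfies (4), although it need not be divisible by $x$.

Define $N$ by (5) with these $g_X$, and define $P''$, $P$, $\mu$ and $r''$ from $M''$ as before. Now $N/xN$ is a quotient of $M''$, so $N$ is generated over $P$ by at most $\mu$ elements. The computations (8) and (9) are unchanged. Since $\Delta=0$ and $D''$ is free, they give $r=r''=\mu$. Hence $N$ is free of rank $\mu$ over $P$, and $D$ is free by Lemma 2.

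Finally, $M''\to N/xN$ is a surjection of free $P''$-modules of rank $\mu$, so it is an isomorphism. The exponents follow as in Step 3. ∎

The converse of Proposition 4 is false in general. The multiarrangement $xy^2(x-y)$ is free with exponents $(2,2)$, but $\Delta=1$ for $H_0=\{x=0\}$.
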